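# An explicit simple C\*-algebra of nuclear dimension zero that is not 𝒵-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farah, Hathaway, Katsura and Tikuisis used the Continuum Hypothesis to construct an infinite-dimensional simple C\*-algebra of nuclear dimension zero that is not $\mathcal Z$-stable, and a hyperfinite II₁ factor that is not $\mathcal R$-stable. Suzuki removed the Continuum Hypothesis. Both constructions use transfinite recursion. We obtain both examples, in ZFC, from one explicit family of signed permutation operators. The proof is a dimension count and an application of dominated convergence. A variant gives examples in which all central sequences are trivial.

## 1. Known results and what is new

Write $\mathcal Z$ for the Jiang–Su algebra and $\mathcal R$ for the separable hyperfinite II₁ factor. A unital C\*-algebra is *approximately matricial* (AM) if it is the closure of a directed union of unital full matrix subalgebras.

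A bounded sequence $(x_n)$ in a simple unital C\*-algebra is *central* if $\|[x_n,y]\|\to0$ for every $y$ in the algebra. It is *trivial* if its distance to the scalars tends to $0$. The *central sequence algebra* consists of the central sequences modulo the null sequences. In a II₁ factor the same definitions apply, with convergence measured in $\|x\|_2=\tau(x^*x)^{1/2}$. As in [FHKT] and [Su], all limits are ordinary limits of sequences.

### Previous work

Winter [W] proved that separable, simple, unital, infinite-dimensional C\*-algebras of finite nuclear dimension are $\mathcal Z$-stable.

The main theorem of Farah, Hathaway, Katsura and Tikuisis [FHKT, Theorem 1] shows that, under the Continuum Hypothesis (CH), this fails without separability, even in nuclear dimension zero. Their Theorem 2 gives, under CH, a hyperfinite II₁ factor that is not $\mathcal R$-stable. Their examples have only trivial central sequences under CH. Under the weaker axiom $\mathfrak b=\mathfrak c$ they obtain abelian central sequence algebras. The proof enumerates the unwanted central sequences and destroys them one at a time, in a recursion of length $2^{\aleph_0}$.

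Suzuki [Su] gave two proofs in ZFC. One uses Popa's orthogonality method and Connes's classification theorem, and produces prime examples. The other [Su, Theorem B and §6] is the simplest earlier proof that I know. It builds a group by iterating wreath products transfinitely along $\omega_1$, forms crossed products by this group, and determines their central sequences. It yields a simple AF algebra and a hyperfinite II₁ factor with only trivial central sequences.

### Results

Both theorems below are proved in ZFC. For a set $X$, let $\operatorname{Fin}(X)$ be the set of its finite subsets. On the separable Hilbert space $\ell^2(\operatorname{Fin}(\mathbb N))$ define
$$
a_F\,\delta_K=\delta_{K\triangle F},\qquad b_g\,\delta_K=(-1)^{|K\cap g|}\,\delta_K, \tag{1}
$$
where $F$ ranges over the finite subsets of $\mathbb N$ and $g$ ranges over **all** subsets of $\mathbb N$.

**Theorem A.** *The C\*-algebra $A$ generated by the operators (1) is infinite-dimensional, AM, simple and nuclear, has nuclear dimension zero, and is not $\mathcal Z$-stable. Its tracial von Neumann completion is a hyperfinite II₁ factor that is not $\mathcal R$-stable. Both algebras have abelian central sequence algebras, and both have nontrivial central sequences.*

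This contains the main theorems of [FHKT], Theorems 1 and 2, and their refinements 1.3 and 1.6, with the set-theoretic hypotheses removed. The next theorem does the same for the remaining refinements, 1.2 and 1.5.

**Theorem B.** *There is an infinite-dimensional AM algebra $B$ such that all central sequences are trivial, both in $B$ and in its tracial von Neumann completion, which is a hyperfinite II₁ factor.*

The main contribution is the proof. The earlier proofs build an uncountable tower, capture a given sequence at one stage, and defeat it at a later stage. For Theorem A we instead test all sequences against the same random unitary $b_g$. The proof needs no transfinite recursion, ordinals, cardinal arithmetic, perturbation lemmas or crossed product theory. It treats the C\*-algebra and the factor together. Theorem B needs one elementary counting argument in addition, and still no transfinite recursion.

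Theorem A also answers the question in the last paragraph of [FHKT]: a simple C\*-algebra can have a central sequence algebra that is abelian and nontrivial. I know of no earlier answer. Suzuki's further results, on primeness and on purely infinite and type III algebras, are not reproved here.

### Sources of ideas

Nonseparable AM algebras generated by commuting and anticommuting unitaries were studied by Farah and Katsura [FK] and by Farah [F]. Operators of the form (1), and an argument like Step 1 of §4, appear in [F, §1] for a different purpose. Averaging such an algebra over a compact group is classical; see [Sl]. Central sequences are also the obstruction used in [FHKT]. The construction in §4 imitates the description of the Rado graph by the membership relation.

## 2. Standard facts

**AM algebras.** Let $A$ be any infinite-dimensional AM algebra.

- A nonzero \*-homomorphism on $A$ is isometric on each of the matrix subalgebras, and hence on $A$. So $A$ is simple.
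- The normalized traces of the matrix subalgebras are compatible, so $A$ has a unique tracial state $\tau$. Its *tracial von Neumann completion* $M=\pi_\tau(A)''$ is therefore a finite factor. It is infinite-dimensional and generated by a directed family of matrix algebras, so it is a hyperfinite II₁ factor.
- For each of the matrix subalgebras $D$, the trace-preserving conditional expectation $E_D:A\to D$ is unital and completely positive, and $\|x-E_D(x)\|\le 2\operatorname{dist}(x,D)$. The inclusion $D\to A$ is a \*-homomorphism, so it has order zero. These factorizations show, by definition [WZ], that $A$ has nuclear dimension zero. They also show that $A$ is nuclear.

To treat $A$ and $M$ together, we write $\|\cdot\|_p$ for the operator norm when working in $A$ (the case $p=\infty$) and for the trace norm when working in $M$ (the case $p=2$). Both norms are unitarily invariant and satisfy $\|[x,y]\|_p\le2\|x\|_p\|y\|$. The words "bounded" and "contraction" always refer to the operator norm.

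**The obstruction.** The only facts about $\mathcal Z$ that we use are that it is unital and noncommutative and that $\mathcal Z\cong\bigotimes_{n=1}^\infty\mathcal Z$ [JS].

Fix $x,y\in\mathcal Z$ with $[x,y]\neq0$. Let $x_n,y_n$ be their copies in the $n$-th factor $\mathcal Z$ of
$$
A\otimes\mathcal Z\cong A\otimes\mathcal Z\otimes\mathcal Z\otimes\cdots .
$$
These bounded sequences eventually commute with any given finite tensor, so they are central. Moreover, $\|[x_n,y_n]\|$ is a positive constant. Thus *a unital $\mathcal Z$-stable C\*-algebra has a nonabelian central sequence algebra.*

Since $\mathcal R\cong\overline{\bigotimes}_{n=1}^\infty M_2(\mathbb C)$, the same argument with $\|\cdot\|_2$ applies to $\mathcal R$-stable II₁ factors.

## 3. Proof of Theorem A

Let $G$ be the set of all subsets of $\mathbb N$. It is a vector space over $\mathbb F_2$ under symmetric difference. Identify it with $\{0,1\}^{\mathbb N}$, with the product topology and the fair coin-tossing measure $dg$.

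The operators (1) are self-adjoint unitaries, and
$$
a_Fa_{F'}=a_{F\triangle F'},\qquad b_gb_h=b_{g\triangle h},\qquad b_ga_Fb_g=(-1)^{|F\cap g|}a_F. \tag{2}
$$
So $P=\operatorname{span}\{a_Fb_g\}$ is a dense unital \*-subalgebra of $A$. It is infinite-dimensional because $a_F\delta_\emptyset=\delta_F$.

### Step 1. $A$ is AM

It suffices to show that each finite subset of $P$ lies in a unital full matrix subalgebra of $P$. Such a subset involves only finitely many sets $F$ and $g$. The sets $g$ span a finite subspace $H_0\subseteq G$.

Let $G_n$ be the set of subsets of $\{1,\dots,n\}$. Choose $n$ so large that $G_n$ contains the sets $F$ and the linear map $g\mapsto g\cap\{1,\dots,n\}$ is injective on $H_0$. Add to $H_0$ a linear complement of its image in $G_n$. This gives a subspace $H\supseteq H_0$ that is mapped bijectively onto $G_n$. By (2),
$$
D=\operatorname{span}\{a_Fb_g:F\in G_n,\ g\in H\}
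$$
is a unital \*-algebra of dimension at most $4^n$. It contains the given finite set.

The subspace $\ell^2(G_n)$ is invariant under $D$. On this subspace, the $b_g$ with $g\in H$ act as multiplication by all the characters of $G_n$, so they span the diagonal matrices. The $a_F$ with $F\in G_n$ act as all the translations. Hence restriction maps $D$ onto $\mathcal B(\ell^2(G_n))$, which has dimension $4^n$. Therefore $D\cong M_{2^n}(\mathbb C)$.

### Step 2. Central sequences commute asymptotically

We claim that all contractions $x,y$ in $A$, or in its completion $M$, satisfy
$$
\|[x,y]\|_p\le 2\int_G\Big(\|[x,b_g]\|_p+\|[y,b_g]\|_p\Big)\,dg. \tag{3}
$$

For $x\in P$ put
$$
E(x)=\int_G b_gxb_g\,dg .
$$
By (2), the integrand depends on only finitely many coordinates of $g$, so this is a finite average. In particular,
$$
\|E(x)\|\le\|x\|,\qquad \|x-E(x)\|_p\le\int_G\|[x,b_g]\|_p\,dg .
$$
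If $F\ne\emptyset$, the sign $(-1)^{|F\cap g|}$ has mean zero, so $E(a_Fb_h)=0$. Thus $E$ takes values in the commutative algebra $\operatorname{span}\{b_h:h\in G\}$. Consequently
$$
[x,y]=[x-E(x),\,y]+[E(x),\,y-E(y)]\qquad(x,y\in P).
$$
This proves (3) for contractions in $P$.

Any contraction in $A$, or in $M$, is a $\|\cdot\|_p$-limit of contractions in $P$. For $M$ this is Kaplansky's density theorem. Under such an approximation the left side of (3) converges, and the integrands converge uniformly in $g$. So (3) holds in general, with a continuous integrand.

Now let $(x_n)$ and $(y_n)$ be central sequences, scaled to consist of contractions. The integrands in (3) for the pairs $x_n,y_n$ are bounded by $4$. They tend to $0$ at every $g$, because every $b_g$ belongs to the algebra. By dominated convergence,
$$
\|[x_n,y_n]\|_p\longrightarrow0 .
$$

### Conclusion

By Step 1 and §2, $A$ is simple and nuclear with nuclear dimension zero, and $M$ is a hyperfinite II₁ factor. By Step 2, their central sequence algebras are abelian. So $A$ is not $\mathcal Z$-stable and $M$ is not $\mathcal R$-stable.

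Finally, $b_{\{n\}}$ commutes with $a_Fb_g$ whenever $n\notin F$, so $(b_{\{n\}})_n$ is central in both algebras. It is nontrivial because $\|[b_{\{n\}},a_{\{n\}}]\|_p=2$, which forces $\|b_{\{n\}}-\lambda 1\|_p\ge1$ for every scalar $\lambda$. ∎

## 4. Proof of Theorem B

This section is independent of §3. We now arrange that every choice of signs on countably many generators is implemented by another generator. The average then takes values in the scalars.

### The algebra

There are $2^{\aleph_0}$ countable subsets of $\mathbb R$, counting the finite ones, and $|\mathbb R\times\mathbb R|=|\mathbb R|$. So we can list these subsets as $(C_t)_{t\in\mathbb R}$ in such a way that each occurs uncountably often. On $\ell^2(\operatorname{Fin}(\mathbb R))$ define unitaries
$$
u_t\,\delta_K=(-1)^{|K\cap C_t|}\,\delta_{K\triangle\{t\}}\qquad(t\in\mathbb R),
$$
and let $B$ be the C\*-algebra they generate. Evaluating on $\delta_K$ gives
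$$
u_t^2=\pm1,\qquad u_tu_s=(-1)^{\mathbf 1_{C_t}(s)+\mathbf 1_{C_s}(t)}\,u_su_t. \tag{4}
$$

For finite $F\subseteq\mathbb R$, let $u_F$ be the product of the $u_s$, $s\in F$, in increasing order, with $u_\emptyset=1$. The $u_F$ are linearly independent, since $u_F\delta_\emptyset=\pm\delta_F$. For $S\subseteq\mathbb R$ put
$$
P_S=\operatorname{span}\{u_F:F\in\operatorname{Fin}(S)\}.
$$
By (4), this is a unital \*-algebra, and $P_{\mathbb R}$ is dense in $B$. The generators have the following property.

> **(∗)** For every countable $S\subseteq\mathbb R$ and every $\omega\in\{\pm1\}^S$ there is $t\notin S$ such that $u_tu_su_t^*=\omega(s)u_s$ for all $s\in S$.

Indeed, uncountably many $t$ satisfy $C_t=\omega^{-1}(-1)$. Choose one outside the countable set $S\cup\bigcup_{s\in S}C_s$, and apply (4).

### Step 1. $B$ is AM

Let $S=\{s_1,\dots,s_n\}$. Using (∗), choose new points $t_1,\dots,t_n$ in turn, so that $u_{t_i}$ anticommutes with $u_{s_i}$ and commutes with the other $u_{s_j}$ and with the earlier $u_{t_j}$. Put $T=S\cup\{t_1,\dots,t_n\}$.

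If $\emptyset\neq F\subseteq T$, then $u_F$ anticommutes with one of the generators of $P_T$:

- if $F$ contains some $s_i$, take $u_{t_i}$;
- otherwise $F$ contains some $t_i$, and we take $u_{s_i}$.

Conjugation by each generator is diagonal in the basis $(u_F)$. So a central element of $P_T$ has coefficient zero at every $F\ne\emptyset$. Thus $P_T$ is a finite-dimensional C\*-algebra with trivial centre, that is, a full matrix algebra. It contains $P_S$, so $B$ is AM.

### Step 2. Central sequences are trivial

Let $(x_n)$ be a central sequence in $B$ or in its tracial von Neumann completion. Each $x_n$ is the $\|\cdot\|_p$-limit of a sequence in $P_{\mathbb R}$. So there is a countable $S\subseteq\mathbb R$ such that every $x_n$ lies in the $\|\cdot\|_p$-closure of $P_S$.

Give $\Omega=\{\pm1\}^S$ the fair coin-tossing measure. For each $\omega\in\Omega$, let $v_\omega$ be a generator supplied by (∗). For finite $F\subseteq S$,
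$$
v_\omega u_Fv_\omega^*=\Big(\prod_{s\in F}\omega(s)\Big)u_F,
$$
which has mean zero unless $F=\emptyset$. So for $x\in P_S$, the function $\omega\mapsto v_\omega xv_\omega^*$ depends on finitely many coordinates, and its mean is a scalar. Applying $\tau$ shows that this scalar is $\tau(x)$. Hence
$$
\|x-\tau(x)1\|_p\le\int_\Omega\|[x,v_\omega]\|_p\,d\omega. \tag{5}
$$

Replacing $x$ by $x'$ changes the left side, and each value of the integrand, by at most $2\|x-x'\|_p$. So (5) holds, with a continuous integrand, on the $\|\cdot\|_p$-closure of $P_S$.

For $x=x_n$ the integrands are uniformly bounded and tend to $0$ at every $\omega$. By dominated convergence, $\|x_n-\tau(x_n)1\|_p\to0$. Together with Step 1 and §2, this proves Theorem B. ∎

## References

Numbered statements refer to the arXiv versions.

[F] I. Farah, *Graphs and CCR algebras*, Indiana Univ. Math. J. 59 (2010), 1041–1056. arXiv:0908.3927.

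[FHKT] I. Farah, D. Hathaway, T. Katsura and A. Tikuisis, *A simple C\*-algebra with finite nuclear dimension which is not 𝒵-stable*, Münster J. Math. 7 (2014). arXiv:1301.5030.

[FK] I. Farah and T. Katsura, *Nonseparable UHF algebras I: Dixmier's problem*, Adv. Math. 225 (2010), 1399–1430.

[JS] X. Jiang and H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999), 359–413.

[Sl] J. Slawny, *On factor representations and the C\*-algebra of canonical commutation relations*, Comm. Math. Phys. 24 (1972), 151–170.

[Su] Y. Suzuki, *Rigid sides of approximately finite dimensional simple operator algebras in non-separable category*, Int. Math. Res. Not. (2021). arXiv:1809.08810.

[W] W. Winter, *Nuclear dimension and 𝒵-stability of pure C\*-algebras*, Invent. Math. 187 (2012), 259–342.

[WZ] W. Winter and J. Zacharias, *The nuclear dimension of C\*-algebras*, Adv. Math. 224 (2010), 461–498.
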